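\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ac}{\textup{\textsc{(ac)}}}
\newcommand{\ee}{\textup{\textsc{(ee)}}}
\newcommand{\te}{\textup{\textsc{(te)}}}
\newcommand{\gap}{\textup{\textsc{(gap)}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
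\DeclareMathOperator{\lin}{lin}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}

\begin{document}

\title[Symmetric vanishing without Auslander's condition]
{Symmetric vanishing of cohomology\\ without Auslander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Jorgensen proved that eventual vanishing of Ext is symmetric
over every Gorenstein local ring that satisfies Auslander's condition.
We disprove the converse. Ten quadrics with integer coefficients define,
over each field $k$, a Gorenstein algebra of length $12$. It satisfies
Auslander's condition exactly when $k$ is algebraic over a finite field,
and it has symmetric vanishing exactly when $k$ is such a field or has
characteristic zero. Its codimension, five, is the least possible. The
construction also gives a non-reflexive module $L$ over a commutative
artinian ring $A$ such that $\Ext_A^{\ge1}(-,A)$ vanishes on both $L$
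and its dual.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper rings are commutative and noetherian, and modules are
finitely generated. Avramov and Buchweitz \cite{AB} discovered that
complete intersection local rings $A$ have the following property.
\begin{itemize}
\item[\ee] For all $A$-modules $M$ and $N$, if $\Ext_A^{\gg0}(M,N)=0$,
then $\Ext_A^{\gg0}(N,M)=0$.
\end{itemize}
A local ring with this property is Gorenstein. Huneke and Jorgensen
\cite[thm.~4.1]{HJ} proved that \ee\ holds for their \emph{AB rings}. By
\cite[prop.~4.2]{CH} these are the Gorenstein local rings that satisfy
Auslander's condition:
\begin{itemize}
\item[\ac] Each $A$-module $M$ admits an integer $b$ such that
$\Ext_A^{>b}(M,N)=0$ for every $A$-module $N$ with
$\Ext_A^{\gg0}(M,N)=0$.
\end{itemize}
Gorenstein local rings of codimension at most $4$ are AB by a theorem of
\c{S}ega \cite[thm.~3.4]{Se}. Jorgensen and \c{S}ega found a Gorenstein
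ring of codimension $5$ that fails \ac\ in \cite{JS04}, and one of
codimension $6$ that fails \ee\ in \cite{JS05}. More recently, the AB
property has been tied to the depth formula by Kimura, Lyle, and
Soto-Levins \cite{KLS}, and Lyle and Nasseh \cite{LN} have shown that it
does not localize.

To our knowledge, the converse to the theorem of Huneke and Jorgensen
has remained undecided: \emph{Is every local ring with symmetric
vanishing of Ext an AB ring?} The difficulty is that \ee\ is a statement
about all pairs of modules, and it has to be verified over a ring where
the usual reason for it is absent. The closest results concern
non-commutative algebras. Quantum complete intersections can fail \ac,
see Smal{\o} \cite{Sm}, while Bergh \cite{Be} proves symmetry for their
graded modules.

\begin{center}$***$\end{center}

\noindent We answer the question in the negative. Let $k$ be a field.
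For a linear form $\lambda=au+bv$ set $\bar\lambda=au-bv$. Given
non-zero linear forms $\lambda$ and $\mu$ in $u$ and $v$, set
\[
R_k(\lambda,\mu)=
\frac{k[u,v,x,y,z]}
{(u^2,\ v^2,\ z^2,\ xy,\ xz,\ yz,\ \lambda x,\ \mu y,\
  x^2-\bar\lambda z,\ y^2-\bar\mu z)}\,.
\]
This is an artinian Gorenstein local ring of length $12$ and codimension
$5$. The family is modeled on an algebra of Gasharov and Peeva
\cite{GP}, which is $R_k(\alpha u+v,u+v)$ up to the sign of $z$. We call
a field \emph{locally finite} if it is algebraic over a finite field.

\begin{thmA}
Let $R$ be any of the rings $R_k(\lambda,\mu)$.
\begin{enumerate}
\item If $k$ has characteristic zero, then $R$ satisfies \ee.
\item If $k$ is locally finite, then $R$ satisfies \ac.
\end{enumerate}
\end{thmA}

The algebra of Gasharov and Peeva, with $\alpha$ of infinite order, is
the Gorenstein ring that fails \ac\ in \cite{JS04}. Thus, in
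characteristic zero, that counterexample to Auslander's conjecture has
symmetric vanishing of Ext.

For one member of the family we decide both conditions over every field.
We do the same for two further conditions from \cite{HJ} and
\cite[sec.~4]{JS04}.
\begin{itemize}
\item[\gap] There is a bound, independent of $M$ and $N$, on the number
of consecutive zero terms between two non-zero terms of the sequence
$(\Ext^n_A(M,N))_{n\ge0}$.
\item[\te] For all $A$-modules $M$ and $N$, if $\Tor^A_{\gg0}(M,N)=0$,
then $\Ext_A^{\gg0}(M,N)=0$.
\end{itemize}

\begin{thmB}
Let $k$ be a field and set $R=R_k(u,v)$.
\begin{enumerate}
\item $R$ satisfies \ac\ if and only if $k$ is locally finite.
\item $R$ satisfies \ee\ if and only if $k$ is locally finite or has
characteristic zero.
\item $R$ satisfies neither \gap\ nor \te.
\end{enumerate}
\end{thmB}

For Gorenstein local rings one has the implications
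\[
\gap\ \Longrightarrow\ \ac\ \Longrightarrow\ \ee\ \Longleftarrow\ \te;
\]
see \cite{HJ} and \cite[sec.~4]{JS04}. Theorem~B shows that none of them
can be reversed, and that \ac\ does not imply \te. It also lowers from
$6$ to $5$ the codimension in which \ee\ is known to fail over a
Gorenstein ring. By \c{S}ega's theorem, codimension $5$ is optimal both
for this and for separating \ee\ from \ac.

Nasseh and Yoshino \cite{NY} conjectured that the existence of a uniform
bound in \ac\ is preserved by finitely generated extensions of the ground
field. Part~(1), applied to $\mathbb{F}_p\subset\mathbb{F}_p(t)$, shows
that this fails already for artinian Gorenstein algebras.

The modules that prove Theorem~B have another use. Set
$L^*=\Hom_A(L,A)$. An $A$-module $L$ is \emph{totally reflexive} if it
is reflexive and both $\Ext_A^{\ge1}(L,A)$ and $\Ext_A^{\ge1}(L^*,A)$
vanish. Jorgensen and \c{S}ega \cite{JS06} proved that neither vanishing
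requirement can be dropped. Ringel and Zhang \cite{RZ} proved that
reflexivity cannot be dropped if one allows non-commutative algebras. We
know of no earlier commutative example.

\begin{thmC}
Let $k$ be a field that is not locally finite. There exist a commutative
local $k$-algebra $A$ of length $16$ and an $A$-module $L$ with
\[
\Ext_A^{\ge1}(L,A)=0=\Ext_A^{\ge1}(L^*,A)
\]
such that the biduality map $L\to L^{**}$ is neither injective nor
surjective.
\end{thmC}

Our argument has a parallel in the work of Christensen and Holm
\cite[lem.~2.1]{CH}. Dimension shifting moves cohomology along an exact
complex, so a bound that is uniform along the complex turns vanishing at
one end into vanishing everywhere. They derive symmetry from \ac\ on
that basis in \cite[thm.~B.2]{CH}. Their bound is on the \emph{last}
degree with non-zero cohomology. For symmetry it is enough to bound the
\emph{number} of such degrees; see Lemma~\ref{lem:shift}. We obtain this
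weaker bound from the Skolem--Mahler--Lech theorem, by showing that the
relevant complete resolutions over $R_k(\lambda,\mu)$ obey linear
recurrences.

Section~\ref{sec:betti} reduces the problem to modules with bounded
Betti numbers. The proofs of Theorems~A, B, and C are completed in
Sections~\ref{sec:symmetry}, \ref{sec:examples}, and
\ref{sec:reflexivity}, respectively.

\section{Prerequisites}

In this section $k$ is a field and $(A,\m)$ is a finite dimensional
Gorenstein local $k$-algebra. The functor $(-)^*=\Hom_A(-,A)$ is then an
exact duality, and one has $\Ext^n_A(M,N)^*\cong\Tor^A_n(M,N^*)$. The
$j$th syzygy of $M$ is written $\Omega^jM$, and $P_M(t)$ is the
generating series of the Betti numbers of $M$.

\begin{para}\label{tate}
A \emph{complete resolution} of $M$ is an exact complex $T$ of free
modules of finite rank that agrees in high degrees with a free
resolution of $M$. The Tate cohomology
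$\tExt^n_A(M,N)=\operatorname{H}^n\Hom_A(T,N)$ does not depend on $T$,
and it equals $\Ext^n_A(M,N)$ for $n\ge1$. For all $n\in\ZZ$ there are
isomorphisms
\begin{align}
\tExt^n_A(M,\Omega N)&\cong\tExt^{n-1}_A(M,N),\label{eq:shift}\\
\tExt^n_A(M,N)&\cong\tExt^n_A(N^*,M^*),\label{eq:star}\\
\tExt^n_A(M,N)^*&\cong\tExt^{-n-1}_A(N,M).\label{eq:ar}
\end{align}
See \cite{AM} for Tate cohomology. The last isomorphism is the
Auslander--Reiten formula for the symmetric algebra $A$; see
\cite[ch.~IV]{ARS}. We set
\[
\Sigma(M,N)=\{\,n\in\ZZ\mid\tExt^n_A(M,N)\ne0\,\}.
\]
\end{para}

Part (a) below is the argument of \cite[lem.~2.1]{CH}, applied to a
complete resolution of $N$. Part (b) is a counting analogue.

\begin{lemma}\label{lem:shift}
Assume that $\Ext_A^{\gg0}(M,N)=0$. For $j\ge0$ consider the finite set
\[
E_j=\{\,i\ge1\mid\Ext^i_A(M,\Omega^jN)\ne0\,\}.
\]
\begin{itemize}
\item[(a)] The sets $E_j$ have a common upper bound if and only if
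$\Sigma(M,N)$ is empty.
\item[(b)] Their cardinalities have a common upper bound if and only if
$\Sigma(M,N)$ is finite, and this holds if and only if
$\Ext_A^{\gg0}(N,M)=0$.
\end{itemize}
Hence $A$ satisfies \ac\ precisely when every set $\Sigma(M,N)$ that is
bounded above is empty, and \ee\ precisely when every such set is finite.
\end{lemma}

\begin{proof}
The set $\Sigma(M,N)$ is bounded above, and by \eqref{eq:shift} the set
$E_j$ consists of the positive elements of $\Sigma(M,N)+j$. This gives
(a) and the first equivalence in (b). By \eqref{eq:ar} one has
$\Ext_A^{\gg0}(N,M)=0$ exactly when $\Sigma(M,N)$ is bounded below. The
final assertions follow. For the first of them, note that if all the
sets in question are empty, then \ac\ holds with $b=0$.
\end{proof}

\begin{para}\label{linear}
Let $A$ be standard graded, and let $F$ be the minimal free resolution
of an $A$-module $M$, which need not be graded. Deleting the terms of
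degree at least $2$ from the matrices of $F$ produces a complex
$\lin F$, the \emph{linear part} of $F$. One says that $M$ has
\emph{finite linearity defect} if $\lin F$ is exact in high degrees.

We use the following result of Herzog and Iyengar. Suppose that $A=Q/J$,
where $Q$ is an artinian complete intersection of quadrics, and $J$ is
generated by quadrics and has a linear resolution over $Q$. Then $A$ is
Koszul, the map $Q\to A$ is Golod, and every module over the local ring
$A$ has finite linearity defect; see \cite[prop.~5.8 and thm.~5.9]{HI}.
\end{para}

\begin{para}\label{rec}
Let $V$ be a finite dimensional $k$-vector space. We call a sequence
$f\colon\ZZ\to V$ \emph{recurrent} if there are scalars $c_0,\dots,c_r$
with $c_0c_r\ne0$ and $\sum_ic_if(n+i)=0$ for all $n\in\ZZ$.
Equivalently, the translates of $f$ span a finite dimensional space. The
following facts are elementary.
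\begin{itemize}
\item[(a)] Periodic sequences are recurrent, and so is
$n\mapsto\alpha^n$ for $\alpha\in k^\times$. Recurrence is preserved by
linear maps, sums, bilinear products, and substitutions $n\mapsto a+mn$.
\item[(b)] A recurrent sequence that vanishes for $n\gg0$, or for
$n\ll0$, is zero.
\item[(c)] A sequence that is defined for $n\gg0$ and satisfies a
non-trivial linear recurrence with constant coefficients agrees for
$n\gg0$ with a recurrent sequence. Indeed, reindex the recurrence so
that $c_0\ne0$, and run it backwards.
\item[(d)] Every recurrent sequence of scalars has the form
$n\mapsto\rho G^n\gamma$, where $G$ is an invertible matrix, $\rho$ is a
row, and $\gamma$ is a column.
\end{itemize}
The Skolem--Mahler--Lech theorem \cite{Le} says the following. If $k$
has characteristic zero and $f\colon\ZZ\to k$ is recurrent, then the set
of zeros of $f$ in $\mathbb{N}$ is the union of a finite set and
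finitely many arithmetic progressions.
\end{para}

\begin{lemma}\label{lem:rank}
Let $(D_n)_{n\in\ZZ}$ be a recurrent sequence of matrices over $k$.
\begin{itemize}
\item[(a)] If $k$ has characteristic zero, then $n\mapsto\rank D_n$
agrees with a periodic function outside a finite subset of $\ZZ$.
\item[(b)] If $k$ is locally finite, then $n\mapsto\rank D_n$ is
periodic.
\end{itemize}
\end{lemma}

\begin{proof}
By \ref{rec}(a) each minor of $D_n$ is a recurrent function $f$ of $n$.

(a) Apply the Skolem--Mahler--Lech theorem to $f(n)$ and $f(-n)$ for all
minors $f$, and let $m$ be a common multiple of the differences of the
progressions that occur. Suppose that $f$ has infinitely many zeros in a
class $a+m\ZZ$. Then $f(a+mn)$ vanishes for $n\gg0$ or for $n\ll0$, and
hence for all $n$ by \ref{rec}(a,b). So on each class modulo $m$, every
minor is identically zero or has finitely many zeros. The rank is
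therefore constant on the class outside a finite set.

(b) The matrix $G$ in \ref{rec}(d) has entries in a finite field, so it
has finite order. Thus every minor is periodic.
\end{proof}

\section{Modules with bounded Betti numbers}\label{sec:betti}

Here and in the next section, $k$ is any field and $R=R_k(\lambda,\mu)$.
We show that eventual vanishing of Ext over $R$ always involves a module
with bounded Betti numbers. We then compare the resolution of such a
module with a resolution over a complete intersection.

\begin{para}\label{ring}
Set $\Lambda=k[u,v]/(u^2,v^2)$. One has $\lambda\bar\lambda=0$ in
$\Lambda$, and a count of dimensions shows that the annihilator of
$\bar\lambda$ is $\lambda\Lambda$. The same holds for $\mu$. Set
\[
X=(\Lambda/\lambda\Lambda)\,x\oplus(\Lambda/\mu\Lambda)\,y.
\]
The rules $x^2=\bar\lambda z$, $xy=0$, and $y^2=\bar\mu z$ define a
symmetric $\Lambda$-bilinear map from $X\times X$ to the free module
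$\Lambda z$. It makes $\Lambda\oplus X\oplus\Lambda z$ a commutative
graded $\Lambda$-algebra. We say that the three summands have
\emph{weight} $0$, $1$, and $2$. The defining relations of $R$ hold in
this algebra, and they show that $R$ has dimension at most $12$. Hence
\[
R=\Lambda\oplus X\oplus\Lambda z.
\]
Taking the coefficient of $uvz$ in a product pairs $\Lambda$ perfectly
with $\Lambda z$, and $X$ perfectly with itself. Thus $R$ is Gorenstein.
In the standard grading its Hilbert series is $H(t)=1+5t+5t^2+t^3$.

For a complex $F$ of free $R$-modules set $\bar F=F/(x,y,z)F$. This is a
complex of free $\Lambda$-modules whose matrices are the weight $0$
parts of those of $F$. The weights give a filtration of $F$ by
subcomplexes with successive quotients $\bar F$,
$\bar F\otimes_\Lambda X$, and $\bar F$. Consequently:
\begin{itemize}
\item[(a)] If $\bar F$ and $\bar F\otimes_\Lambda X$ are exact in degree
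$n$, then so is $F$.
\item[(b)] If $F$ and $\bar F$ are exact in high degrees, then so is
$\bar F\otimes_\Lambda X$.
\end{itemize}
\end{para}

The next lemma is an application of known methods. The second assertion
also follows from work of Henriques and \c{S}ega \cite{HS}, as $u+cv$ is
an exact zero divisor for general $c$ in an infinite extension of $k$.
The use of initial ideals follows \cite{CINR}.

\begin{lemma}\label{lem:koszul}
Every $R$-module $M$ has finite linearity defect, and
\[
(1-t)(1-4t+t^2)\,P_M(t)\in\ZZ[t].
\]
\end{lemma}

\begin{proof}
Write $R=Q/J$, where
\[
Q=k[u,v,x,y,z]/(u^2,v^2,z^2,x^2-\bar\lambda z,y^2-\bar\mu z)
\]
and $J=(xy,xz,\lambda x,yz,\mu y)$. Use the lexicographic order with
$x>y>u>v>z$, and let $\lambda_0,\mu_0\in\{u,v\}$ be the leading
variables of $\lambda$ and $\mu$. The leading terms of the relations of
$Q$ are the squares of the five variables. So $Q$ is an artinian
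complete intersection, with initial algebra
$Q_0=k[u,v,x,y,z]/(u^2,v^2,x^2,y^2,z^2)$. Set
\[
J_0=(xy,\ xz,\ \lambda_0x,\ yz,\ \mu_0y)\subset Q_0.
\]
The algebra $Q_0/J_0$ has dimension $12$, so it is the initial algebra
of $R$.

For each generator of $J_0$, in the order listed, form its colon into
the ideal of the preceding generators. The results are
\[
(x,y),\quad(x,y,z),\quad(x,y,z,\lambda_0),\quad(x,y,z),\quad
(x,y,z,\mu_0).
\]
A quotient of $Q_0$ by variables has a linear resolution, so $J_0$ has a
linear resolution over $Q_0$ by the Horseshoe Lemma. By semicontinuity,
the graded Betti numbers of $R$ over $Q$ are at most those of $Q_0/J_0$
over $Q_0$. Hence $J$ has a linear resolution over $Q$, and
\ref{linear} gives the first assertion.

If $F$ is the minimal free resolution of $M$, then a tail of $\lin F$ is
a linear resolution of a graded module of finite length. Comparing
Hilbert series, one finds that $H(-t)P_M(t)$ is a polynomial. Finally,
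$H(-t)=(1-t)(1-4t+t^2)$.
\end{proof}

The factorization argument in the next proof is the one used by
\c{S}ega in \cite{Se}.

\begin{proposition}\label{prp:dichotomy}
If $\Ext_R^{\gg0}(M,N)=0$, then $M$ or $N^*$ has eventually constant
Betti numbers.
\end{proposition}

\begin{proof}
By duality one has $\Tor^R_{\gg0}(M,N^*)=0$. After replacing $M$ by a
syzygy, we may assume that $\Tor^R_{\ge1}(M,N^*)=0$. The tensor product
of the minimal free resolutions is then a minimal free resolution, so
\[
P_M(t)\,P_{N^*}(t)=P_{M\otimes_RN^*}(t).
\]
The polynomial $q=1-4t+t^2$ is irreducible over $\mathbb{Q}$. By
Lemma~\ref{lem:koszul}, its square does not divide the reduced
denominator of the right-hand side. Hence $q$ is absent from the reduced
denominator of one factor on the left. That factor becomes a polynomial
when multiplied by $1-t$.
\end{proof}

\begin{proposition}\label{prp:reduce}
Let $F$ be the minimal free resolution of an $R$-module with eventually
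constant Betti numbers. Then $\bar F$ and $\bar F\otimes_\Lambda X$ are
exact in high degrees.
\end{proposition}

\begin{proof}
First consider any complex of free $R$-modules with differentials
\[
d_n=uU_n+vV_n+xX_n+yY_n+zZ_n,
\]
where $U_n,\dots,Z_n$ are matrices over $k$. Set
\[
K_n=\Ker U_n\cap\Ker V_n\qquad\text{and}\qquad
K'_n=K_n\cap\Ker X_n\cap\Ker Y_n.
\]

Suppose that the complex is exact in degree $n$, and let $a\in K_n$. As
$z$ annihilates $x$, $y$, and $z$, the element $za$ is a cycle. The
differentials are homogeneous, so $za=d_{n+1}(c)$ for a vector $c$ with
entries in $k$. Comparison of coefficients gives $c\in K'_{n+1}$ and
$Z_{n+1}c=a$. Therefore
\begin{equation}\label{eq:monotone}
\dim K_n\le\dim K'_{n+1}\le\dim K_{n+1}.
\end{equation}

Suppose now that the complex is exact in degrees $n-1$ and $n$, and that
$K_{n-1}$, $K_n$, and $K_{n+1}$ have the same dimension. We claim that
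$K_n=0$. By \eqref{eq:monotone} one has $K_n=K'_n$ and
$K_{n+1}=K'_{n+1}$. For $a\in K_n$ it follows that
$d_n(xa)=xzZ_na=0$. Thus $xa=d_{n+1}(c)$ for a vector $c$ over $k$, and
this means that $c\in K_{n+1}$ and $X_{n+1}c=a$. Since
$K_{n+1}=K'_{n+1}$, we get $a=0$, as claimed.

Now apply this to $\lin F$. In high degrees it is exact, by
Lemma~\ref{lem:koszul}, and its modules have constant rank $b$. For
$n\gg0$ the numbers $\dim K_n$ form a bounded monotone sequence. They
are therefore eventually constant, and so eventually zero. The dual
complex $(\lin F)^*$ is exact in the same range, as $R$ is
self-injective. Its differentials are the transposed matrices. The
corresponding sequence of dimensions is monotone in the opposite
direction, so it too is eventually constant and hence eventually zero.
For $n\gg0$ we have thus proved
\[
\Ker U_n\cap\Ker V_n=0\qquad\text{and}\qquad
\operatorname{Im}U_n+\operatorname{Im}V_n=k^b.
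\]

The differential of $\bar F$ in degree $n$ has the form
$uU_n+vV_n+uvC_n$. By the second equality its image contains
$uv\Lambda^b$. By the first, the image has dimension $b$ modulo
$uv\Lambda^b$. So for $n\gg0$ the differential has rank $2b$ on the
space $\Lambda^b$ of dimension $4b$, and $\bar F$ is exact in high
degrees. The assertion about $\bar F\otimes_\Lambda X$ follows from
\ref{ring}(b).
\end{proof}

\section{Symmetry of vanishing}\label{sec:symmetry}

A module with constant Betti numbers over $R$ need not be periodic; that
is the point of the example in \cite{GP}. The next result provides a
substitute for periodicity, and Theorem~A follows from it.

\begin{theorem}\label{thm:recurrent}
Let $M$ be an $R$-module with eventually constant Betti numbers. Then
$M$ has a complete resolution
\[
T=\ \cdots\longrightarrow R^b\xrightarrow{\ \partial_{n+1}\ }R^b
\xrightarrow{\ \partial_n\ }R^b\longrightarrow\cdots
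\]
in which the sequence of matrices $(\partial_n)_{n\in\ZZ}$ is recurrent.
\end{theorem}

\begin{proof}
We may replace $M$ by a syzygy, as this only shifts the indices. Let $F$
be the minimal free resolution of $M$, with differentials $d_n$. By
Proposition~\ref{prp:reduce}, a tail of $\bar F$ is a minimal free
resolution with bounded ranks over the complete intersection $\Lambda$.
Such a resolution is eventually periodic of period $2$, by a theorem of
Eisenbud \cite[thm.~4.1]{Ei}. Invertible matrices over $\Lambda$ are
invertible over $R$. After passing to a syzygy and changing bases, we
may therefore assume that $F_n=R^b$ for $n\ge0$, and that the weight $0$
parts $\delta_n$ of the matrices $d_n$ satisfy $\delta_{n+2}=\delta_n$
for $n\ge1$.

Extend $(\delta_n)$ periodically to $\ZZ$, and let $\Delta$ be the
resulting complex of free $\Lambda$-modules. By
Proposition~\ref{prp:reduce} and periodicity, $\Delta$ and
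$\Delta\otimes_\Lambda X$ are exact in all degrees. Let $W$ be the space
of $b\times b$ matrices with entries in $X$, or the space of those with
entries in $\Lambda z$. In both cases left multiplication by the
matrices $\delta_n$ gives an exact complex with all terms equal to $W$.
Choose $k$-linear maps $h_n\colon W\to W$ with $h_{n+2}=h_n$ such that
\begin{equation}\label{eq:h}
\delta_nh_n(c)=c\quad\text{for all $c\in W$ with $\delta_{n-1}c=0$}.
\end{equation}

\emph{Step 1.} We construct matrices $e_n=\delta_n+\xi_n+\zeta_n$ for
$n\ge1$, with $\xi_n$ of weight $1$ and $\zeta_n$ of weight $2$, such
that consecutive products vanish. Take $e_1=d_1$ and $e_2=d_2$. Let
$n\ge2$ and assume that $e_{n-1}e_n=0$. In weights $1$ and $2$ this says
\begin{align}
\delta_{n-1}\xi_n+\xi_{n-1}\delta_n&=0,\label{eq:w1}\\
\delta_{n-1}\zeta_n+\xi_{n-1}\xi_n+\zeta_{n-1}\delta_n&=0.\label{eq:w2}
\end{align}
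Define
\begin{equation}\label{eq:def}
\xi_{n+1}=-h_n(\xi_n\delta_{n+1})\qquad\text{and}\qquad
\zeta_{n+1}=-h_n(\zeta_n\delta_{n+1}+\xi_n\xi_{n+1}).
\end{equation}
From \eqref{eq:w1} one gets
$\delta_{n-1}\xi_n\delta_{n+1}=-\xi_{n-1}\delta_n\delta_{n+1}=0$. So
\eqref{eq:h} yields $\delta_n\xi_{n+1}+\xi_n\delta_{n+1}=0$. Together
with \eqref{eq:w1} and \eqref{eq:w2} this gives
\[
\delta_{n-1}(\zeta_n\delta_{n+1}+\xi_n\xi_{n+1})
=-\xi_{n-1}(\xi_n\delta_{n+1}+\delta_n\xi_{n+1})=0.
\]
A second use of \eqref{eq:h} yields
$\delta_n\zeta_{n+1}+\xi_n\xi_{n+1}+\zeta_n\delta_{n+1}=0$. Thus
$e_ne_{n+1}=0$. By \ref{ring}(a) the matrices $e_n$ form a free
resolution of $\Coker e_1=M$.

\emph{Step 2.} We show that $(e_n)$ satisfies a linear recurrence.
Consider the triples
\[
\omega_n=(\xi_n,\ \xi_n\otimes_k\xi_n,\ \zeta_n),
\]
which lie in a fixed finite dimensional $k$-vector space. By
\eqref{eq:def}, the matrix $\xi_{n+1}$ depends linearly on $\xi_n$.
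Hence $\xi_{n+1}\otimes\xi_{n+1}$ and $\xi_n\xi_{n+1}$ depend linearly
on $\xi_n\otimes\xi_n$. It follows that $\omega_{n+1}=\Theta_n\omega_n$
for $n\ge2$, where the linear map $\Theta_n$ depends only on the parity
of $n$. Choose a non-zero polynomial $\sum_ic_it^i$ that annihilates
both $\Theta_3\Theta_2$ and $\Theta_2\Theta_3$. Then
$\sum_ic_i\omega_{n+2i}=0$ for all $n\ge2$.

\emph{Step 3.} By \ref{rec}(c) there are recurrent sequences
$(\xi'_n)_{n\in\ZZ}$ and $(\zeta'_n)_{n\in\ZZ}$, of weights $1$ and $2$,
that agree with $(\xi_n)$ and $(\zeta_n)$ for $n\gg0$. Set
$\partial_n=\delta_n+\xi'_n+\zeta'_n$. This sequence is recurrent, and
so is $(\partial_n\partial_{n+1})$. The latter vanishes for $n\gg0$, so
it vanishes for all $n$ by \ref{rec}(b). We obtain a complex $T$ with
$\bar T=\Delta$, and it is exact by \ref{ring}(a). In high degrees it
agrees with the resolution from Step~1.
\end{proof}

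In view of Lemma~\ref{lem:shift}, the following is a restatement of
Theorem~A.

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be $R$-modules with $\Ext_R^{\gg0}(M,N)=0$. The set
$\Sigma(M,N)$ is finite if $k$ has characteristic zero, and it is empty
if $k$ is locally finite.
\end{theorem}

\begin{proof}
By \eqref{eq:star} one has $\Sigma(M,N)=\Sigma(N^*,M^*)$. By
Proposition~\ref{prp:dichotomy} we may therefore assume that $M$ has
eventually constant Betti numbers. Let $T$ be as in
Theorem~\ref{thm:recurrent}. The $k$-linear maps
$D_n=\Hom_R(\partial_n,N)$ on $N^b$ form a recurrent sequence, and
\[
\dim_k\tExt^n_R(M,N)=b\dim_kN-\rank D_n-\rank D_{n+1}.
\]
By Lemma~\ref{lem:rank} this function of $n$ agrees with a periodic one.
The agreement holds outside a finite set in characteristic zero, and
everywhere if $k$ is locally finite. The periodic function vanishes for
$n\gg0$, so it is zero.
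\end{proof}

\section{Examples}\label{sec:examples}

From now on $R=R_k(u,v)$, so that $ux=0=vy$. We show that the zero set
of any recurrent sequence can be seen in cohomology over $R$, and we
deduce Theorem~B. The complexes below are matrix versions of those in
\cite{GP} and \cite{JS04}, where powers of a scalar play the role of the
powers of $G$.

\begin{theorem}\label{thm:realize}
Let $f\colon\ZZ\to k$ be recurrent. There exist an $R$-module $M$, a
complete resolution $T$ of $M$, and an $R$-module $N$ of length $4$ such
that $T\otimes_RN$ is exact and
\[
\Sigma(M,N)=\{\,n\in\ZZ\mid f(n)f(n+1)=0\,\}.
\]
In particular, one has $\Tor^R_{\ge1}(M,N)=0$.
\end{theorem}

\begin{proof}
By \ref{rec}(a,d) we can write $f(n)=1+\rho G^n\gamma$ with
$G\in\operatorname{GL}_r(k)$. Set $T_n=R^r\oplus R\oplus R$. With
$\varepsilon=(-1)^n$ set
\[
\partial_n=
\begin{pmatrix}
uI+\varepsilon vG&0&\varepsilon y\gamma\\
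x\rho G^n&u+\varepsilon v&0\\
0&\varepsilon z&u-\varepsilon v
\end{pmatrix}.
\]
In $\partial_n\partial_{n+1}$ the diagonal blocks vanish because
$u^2=v^2=0$. The blocks in positions $(1,2)$, $(2,3)$, and $(3,1)$ are
multiples of $yz$, $xy$, and $xz$, so they vanish too. The remaining
blocks are
\begin{align*}
(1,3)\colon&\quad-\varepsilon(uI+\varepsilon vG)y\gamma
  +\varepsilon y\gamma(u+\varepsilon v),\\
(2,1)\colon&\quad x\rho G^n(uI-\varepsilon vG)
  +(u+\varepsilon v)x\rho G^{n+1},\\
(3,2)\colon&\quad\varepsilon z(u-\varepsilon v)
  -\varepsilon(u-\varepsilon v)z,
\end{align*}
and they are zero as $vy=0=ux$. So $T$ is a complex.

The differentials of $\bar T$ are $uI\pm vg$, where
$g=\operatorname{diag}(G,1,-1)$ is invertible. Over each of $\Lambda$,
$\Lambda/u\Lambda$, and $\Lambda/v\Lambda$, such a matrix defines a
$k$-linear map whose rank is half the dimension of its domain. Thus
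$\bar T$ and $\bar T\otimes_\Lambda X$ are exact, and so is $T$ by
\ref{ring}(a). It is a complete resolution of $M=\Coker\partial_1$.

Let $N=k^2\oplus k^2$, and let $E_{ij}$ denote the $2\times2$ matrix
units. Let $u,v,x,y,z$ annihilate the second summand and map the first
summand to the second by
\[
I,\quad0,\quad E_{11},\quad E_{21},\quad E_{12},
\]
respectively. Every product of two variables acts as zero, so $N$ is an
$R$-module. Each term of $\Hom_R(T,N)$ and of $T\otimes_RN$ is a sum of
two copies of $(k^2)^{r+2}$. Each differential annihilates the second
copy and is given by a square matrix from the first copy to the second.
Hence the homology at a given term is zero if and only if the two
adjacent square matrices are invertible.

For $\Hom_R(\partial_n,N)$, the kernel of the square matrix consists of
the triples $(\varphi_1,\varphi_2,\varphi_3)$, with $\varphi_1$ a
$2\times r$ matrix and $\varphi_2,\varphi_3\in k^2$, that satisfy
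\[
\varphi_1+E_{11}\varphi_2\,\rho G^n=0,\qquad
\varphi_2+\varepsilon E_{12}\varphi_3=0,\qquad
\varphi_3+\varepsilon E_{21}\varphi_1\gamma=0.
\]
Elimination of $\varphi_1$ and $\varphi_3$ leaves the equation
$(I+(f(n)-1)E_{11})\varphi_2=0$. So the matrix is invertible if and only
if $f(n)\ne0$. This gives the formula for $\Sigma(M,N)$.

For $\partial_n\otimes_RN$, the kernel consists of the triples
$(\psi_1,\psi_2,\psi_3)$, with $\psi_1$ a column of $r$ vectors in $k^2$
and $\psi_2,\psi_3\in k^2$, that satisfy
\[
\psi_1+\varepsilon\gamma\,(E_{21}\psi_3)=0,\qquad
\psi_2+E_{11}(\rho G^n\psi_1)=0,\qquad
\psi_3+\varepsilon E_{12}\psi_2=0.
\]
As $E_{11}E_{21}=0$, the first two equations give $\psi_2=0$. Then
$\psi_3=0$ and $\psi_1=0$. Thus $T\otimes_RN$ is exact.
\end{proof}

In each example below, $M$ and $N$ are the modules that
Theorem~\ref{thm:realize} attaches to the given sequence $f$.

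\begin{example}\label{exa:ac}
Assume that $k$ is not locally finite. Choose $\alpha\in k^\times$ of
infinite order, and set $f(n)=\alpha^n-\alpha^2$. Then
$\Sigma(M,N)=\{1,2\}$, so $R$ fails \ac\ by Lemma~\ref{lem:shift}.
\end{example}

\begin{example}\label{exa:ee}
Assume that $k$ has characteristic $p>0$ and is not locally finite.
Choose $t\in k$ transcendental over $\mathbb{F}_p$, and take Lech's
sequence \cite{Le}
\[
f(n)=(1+t)^n-t^n-1.
\]
It vanishes at every power of $p$. One has $f(0)=-1$, and for $n<0$ the
rational function $f(n)$ has a pole at $t=0$. Thus $\Sigma(M,N)$
contains all powers of $p$ and no negative integers. By \eqref{eq:ar},
\[
\Ext_R^{\ge1}(N,M)=0\qquad\text{while}\qquad
\Ext_R^{p^j}(M,N)\ne0\ \text{ for all $j\ge0$}.
\]
So $R$ fails \ee.
\end{example}

\begin{example}\label{exa:gap}
Let $k$ be any field and let $m\ge3$. Set $f(n)=0$ if $m$ divides $n$,
and $f(n)=1$ otherwise. For $n\ge1$ the module $\Ext^n_R(M,N)$ is
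non-zero exactly when $n$ is congruent to $0$ or $-1$ modulo $m$. There
are thus gaps of length $m-2$, and since $m$ is arbitrary, $R$ fails
\gap. As $\Tor^R_{\ge1}(M,N)=0$, it also fails \te.
\end{example}

\begin{proof}[Proof of Theorem B]
The ``if'' parts of (1) and (2) follow from Theorem~\ref{thm:main} and
Lemma~\ref{lem:shift}. The ``only if'' parts are Examples~\ref{exa:ac}
and \ref{exa:ee}. Part (3) is Example~\ref{exa:gap}.
\end{proof}

\begin{corollary}
For every $d\ge0$ there is a Gorenstein local ring of dimension $d$ and
codimension $5$ that satisfies \ee\ and is not AB.
\end{corollary}

\begin{proof}
Let $k$ have characteristic zero, and set $S=R[\![t_1,\dots,t_d]\!]$.
The condition \ac\ descends along faithfully flat maps by
\cite[prop.~5.5]{CH}, so $S$ fails it. As $S$ is Gorenstein, eventual
vanishing of $\Ext_S(M,N)$ is unaffected when either module is replaced
by a syzygy. To verify \ee\ we may thus take $M$ and $N$ to be maximal
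Cohen--Macaulay. The sequence $\mathbf{t}=t_1,\dots,t_d$ is then regular
on both. By long exact sequences and Nakayama's Lemma,
$\Ext_S^{\gg0}(M,N)$ vanishes if and only if
\[
\Ext_S^{\gg0}(M,N/\mathbf{t}N)\cong
\Ext_R^{\gg0}(M/\mathbf{t}M,N/\mathbf{t}N)
\]
does. The last condition is symmetric in $M$ and $N$ by Theorem~A.
\end{proof}

\begin{remark}
Our rings separate \ee\ from \ac\ only in characteristic zero. We do not
know whether the two conditions differ for rings of positive
characteristic, or whether \te\ implies \ac.
\end{remark}

\section{Total reflexivity}\label{sec:reflexivity}

In Example~\ref{exa:ac} the complex $T\otimes_RN$ is exact, whereas
$\Hom_R(T,N)$ has cohomology in just two degrees. Passing to a trivial
extension turns this into a failure of reflexivity.

\begin{proof}[Proof of Theorem C]
Let $T$ and $N$ be as in Example~\ref{exa:ac}. The trivial extension
$A=R\ltimes N$ is a commutative local $k$-algebra of length $16$. In
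this proof $(-)^*$ means $\Hom_A(-,A)$. Set $P=T\otimes_RA$. As
complexes of $R$-modules one has
\[
P\cong T\oplus(T\otimes_RN)\qquad\text{and}\qquad
P^*\cong\Hom_R(T,R)\oplus\Hom_R(T,N).
\]
So $P$ is exact, and $\operatorname{H}^n(P^*)$ is non-zero precisely for
$n=1,2$.

Set $L=\Coker(P_0^*\to P_1^*)$. The complex
$\cdots\to P_{-1}^*\to P_0^*\to P_1^*$ is a free resolution of $L$, and
its dual is $P_1\to P_0\to P_{-1}\to\cdots$. Exactness of $P$ gives
$\Ext_A^{\ge1}(L,A)=0$ and $L^*=\Ker(P_1\to P_0)$. It also shows that
$\cdots\to P_3\to P_2$ is a free resolution of $L^*$. Therefore
\[
\Ext^i_A(L^*,A)\cong\operatorname{H}^{i+2}(P^*)=0\quad\text{for $i\ge1$},
\]
and $L^{**}=\Ker(P_2^*\to P_3^*)$. The biduality map $L\to L^{**}$ is
induced by the differential $P_1^*\to P_2^*$. Its kernel is
$\operatorname{H}^1(P^*)$ and its cokernel is $\operatorname{H}^2(P^*)$,
and neither is zero.
\end{proof}

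\end{document}
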